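\documentclass[11pt, oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\PDO}{$\Psi$DO}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbf R}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mint}{M^{\mathrm{int}}}
\newcommand{\HG}{\bar H^{1/2}_\Gamma}


\begin{document}
\title[A short proof of sharp stability for the ray transform]{A short proof of the sharp stability estimate for the geodesic ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two-sided $L^2\to H^{1/2}$ estimate of Assylbekov and Stefanov for the geodesic ray transform on a simple manifold. It covers their whole family of $H^{1/2}$ norms, and tensor fields of every order. An explicit gauge which preserves supports replaces Korn's inequality and the elliptic boundary value problems. An integration by parts replaces the theory of Fourier integral operators. No earlier estimate for the transform or for its normal operator is assumed.
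\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a \emph{simple} Riemannian manifold of dimension $n\ge2$. Thus $M$ is compact, $\p M$ is strictly convex, and $\exp_x:\exp_x^{-1}(M)\to M$ is a diffeomorphism for each $x\in M$. For a section $f$ of the bundle $S^m_M$ of symmetric covariant $m$-tensors, write $f(x,\theta)=f_{i_1\dots i_m}(x)\theta^{i_1}\cdots\theta^{i_m}$. Given a weight $\kappa\in C^\infty(SM)$, the \emph{geodesic ray transform} of $f$ is the function
\[
I_{m,\kappa}f(\gamma)=\int \kappa(\gamma(t),\dot\gamma(t))\,f(\gamma(t),\dot\gamma(t))\,\d t
\]
on the set $\Gamma$ of maximal directed unit speed geodesics of $M$. We abbreviate $I_{m,1}$ to $I_m$.

For $m\ge1$, the transform $I_m$ annihilates the symmetrized covariant derivative $\d^sv$ of each $v\in C_0^\infty(\Mint;S^{m-1}_M)$. Let $\mathcal P$ be the closure of these fields in $L^2(M;S^m_M)$, and put $\mathcal P=\{0\}$ for $m=0$. The \emph{solenoidal part} $f^s$ of $f$ is its orthogonal projection to $\mathcal P^\perp$. We call the transform \emph{s-injective}, or injective when $m=0$, if $f^s=0$ for every smooth $f$ in its kernel.

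We are concerned with estimates of $f^s$ by the data which lose no derivatives, and we begin with their history. For the Euclidean metric, $\|f^s\|_{L^2}$ is equivalent to an $H^{1/2}$ norm of $I_mf$ in which only translations of the line are differentiated. See Natterer \cite[Theorem~II.5.1]{Natterer} for functions, and Boman and Sharafutdinov \cite{BS} for tensors. In the Riemannian case, the energy estimates of \cite{Mu,AR,Sh} use a full derivative of the data. Sharp estimates were first found for the normal operator $N_m=I_m^*I_m$ of a simple extension $M_1\Supset M$. Under s-injectivity,
\begin{equation}\label{normal}
\|f^s\|_{L^2(M)}\le C\|N_mf\|_{H^1(M_1)}.
\end{equation}
This is due to Stefanov and Uhlmann \cite{SU04} for $m=0,1$, to Frigyik, Stefanov and Uhlmann \cite{FSU} for $m=0$ with a weight, and to Stefanov \cite{S08}, building on \cite{SU04,SU05}, for $m=2$.

Starting from \eqref{normal}, Assylbekov and Stefanov \cite{AS} obtained the analog of the Euclidean estimate for $m=0,1,2$. They measure the data in a family of norms $\HG$, recalled in Section~\ref{sec_HG}, which may involve as few as $n-1$ of the $2n-2$ variables on $\Gamma$. Later, Paternain and Salo \cite{PS} in non-positive curvature, and Monard \cite{Monard} on disks of constant curvature, proved sharp estimates in other norms, defined through the boundary of $M$ itself.

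The purpose of this paper is to give a simpler proof of \cite[Theorem~1.1]{AS}, in the following form.

\begin{Theorem}\label{thm1}
Suppose that $(M,g)$ is simple, and fix any one of the norms $\HG$ of Section~\ref{sec_HG}.

(a) Assume that $I_{0,\kappa}$ is injective, and that $\kappa$ has no zeros or, more generally, that
\begin{equation}\label{E}
\text{for each $(x,\xi)\in T^*M\setminus0$ there is $\theta\in S_xM$ with $\xi\cdot\theta=0$, $\kappa(x,\theta)\ne0$.}
\end{equation}
Then
\[
\|f\|_{L^2(M)}/C\le\|I_{0,\kappa}f\|_{\HG}\le C\|f\|_{L^2(M)},\qquad f\in L^2(M).
\]

(b) With no further assumption,
\[
\|f^s\|_{L^2(M;S^1_M)}/C\le\|I_1f\|_{\HG}\le C\|f^s\|_{L^2(M;S^1_M)},\qquad f\in L^2(M;S^1_M).
\]

(c) Assume that $m\ge2$ and that $I_m$ is s-injective. Then
\[
\|f^s\|_{L^2(M;S^m_M)}/C\le\|I_mf\|_{\HG}\le C\|f^s\|_{L^2(M;S^m_M)},\qquad f\in L^2(M;S^m_M).
\]
\end{Theorem}

In \cite{AS}, part (c) is stated for $m=2$. The statement of (a) there lists no condition on $\kappa$, but it rests on the estimate of \cite{FSU}, quoted for weights without zeros. We show in Example~\ref{ex_weight} that \eqref{E} is necessary, so (a) covers every weight for which the estimate is true.

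The only fact about ray transforms that we take from the literature is a classical uniqueness theorem of Anikonov and Romanov \cite{AR}, which also underlies \eqref{normal} for $m=1$: \emph{on a simple manifold, a smooth $1$-form $f$ with $I_1f=0$ is the differential of a function vanishing on $\p M$.} It supplies in (b) the s-injectivity which is a hypothesis in (a) and (c). The other tools are standard properties of Sobolev spaces, and the continuity and composition theorems for pseudodifferential operators (\PDO s) on $\R^n$.

The proof is simpler than the known one in two places. The first is the boundary. A solenoidal field on $M$, extended by zero, is in general not solenoidal on $M_1$. For this reason, the proof of \eqref{normal} in \cite{S08} compares the solenoidal projections of the two manifolds. It does so by means of elliptic Dirichlet problems on both, Korn's inequality on $M_1\setminus M$, and the trace theorem. We use instead the gauge condition $Kf=0$, where $K$ is an explicit left inverse of $\d^s$ which keeps supports inside $M$. This condition holds across $\p M$, and together with the normal operator it forms an elliptic system. An interior estimate therefore suffices, for all $m$ at once.

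The second place is the passage to norms with fewer derivatives. In \cite{AS}, it uses the canonical relation of the transform as a Fourier integral operator \cite{MSU}, a second parametrix on the manifold of geodesics, and a second compactness argument. We show by one integration by parts that the adjoint transform maps each of those spaces to $H^1$.

Several ideas are borrowed. Propositions~\ref{pr_pdo} and~\ref{pr_up} are known, and we include proofs along the lines of \cite{SU04,FSU} and \cite[Proposition~5.2]{SU12}. The ellipticity of the normal operator up to gauge comes from \cite{SU04,SU05}, and bounding that operator by the data through the adjoint is the strategy of \cite{AS}. The operator $K$ is a geodesic variant of the integral formulas of Smith \cite{Smith}, Reshetnyak \cite{Resh} and Bogovskii \cite{Bog}. See \cite{CM} for the \PDO\ point of view on such formulas, and \cite{IMOT} for a general theory based on averaging over curves. Integration along geodesics which miss $M$ is used in \cite{SU04,S08} to recover a potential outside $M$. We do not know of an earlier use of an operator like $K$ as a gauge for the ray transform.

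\section{Preliminaries}

\subsection{Sobolev spaces and \PDO s}\label{sec_Hs}
Fix a simple extension $(M_1,g)$ whose interior $X$ contains $M$, and extend $\kappa$ smoothly to $SX$. Normal coordinates identify $X$ with an open subset of $\R^n$. We identify a symmetric tensor $F$ at a point with the homogeneous polynomial $F(\theta)$, and also with its column of coefficients. Tensor fields are then vector valued functions, and we often omit the bundle from the notation. Fields on $M$ are extended by zero to $\R^n$. Except in the definition of $f^s$, norms and adjoints are taken with respect to Lebesgue measure in coordinates; this affects only the constants. The closure $H_0^1(M)$ of $C_0^\infty(\Mint)$ in $H^1$ consists exactly of the elements of $H^1(\R^n)$ supported in $M$ \cite[Theorems~3.29 and~3.33]{McLean}.

A \PDO\ of order $\mu$ is an operator $P=p(x,D)$ on $\R^n$ with a matrix valued symbol $p\in S^\mu$, that is, $|\p_x^\beta\p_\xi^\alpha p|\le C_{\alpha\beta}\langle\xi\rangle^{\mu-|\alpha|}$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. It maps $H^s$ to $H^{s-\mu}$ continuously for every $s$. A product of \PDO s of orders $\mu$ and $\mu'$ is a \PDO\ whose symbol is the product of the symbols modulo $S^{\mu+\mu'-1}$. See \cite[Theorems~18.1.8 and~18.1.13]{H3}. If, for $|\xi|\ge1$, the symbol $p$ agrees modulo $S^{\mu-1}$ with a smooth function homogeneous of degree $\mu$ in $\xi$, that function is the principal symbol $\sigma_P$.

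\subsection{Geodesics and averages over them}
Let $\Phi_t(x,\theta)=(\gamma_{x,\theta}(t),\dot\gamma_{x,\theta}(t))$ be the geodesic flow of $X$, and let $\mathcal D\subset SX\times\R$ be its domain. Integrals in $t$ are restricted to the times for which the flow is defined, and $\d\theta$ is the Riemannian measure on $S_xX$. The operator $\d^s$ satisfies
\begin{equation}\label{ds}
(\d^sv)(\Phi_t(x,\theta))=\frac{\d}{\d t}v(\Phi_t(x,\theta)),\qquad (\sigma_{\d^s}(x,\xi)V)(\theta)=i(\xi\cdot\theta)V(\theta).
\end{equation}
The next proposition will serve both for the normal operator and for the gauge.

\begin{Proposition}\label{pr_pdo}
For $b\in C_0^\infty(\mathcal D)$, the operator
\[
Tu(x)=\int_{S_xX}\int_{t>0}b(x,\theta,t)\,u(\gamma_{x,\theta}(t))\,\d t\,\d\theta
\]
is a \PDO\ of order $-1$ with principal symbol $\int_{S_xX}b(x,\theta,0)\,i(\xi\cdot\theta+i0)^{-1}\,\d\theta$. If the inner integral is taken over all $t$, the principal symbol is $2\pi\int_{S_xX}b(x,\theta,0)\,\delta(\xi\cdot\theta)\,\d\theta$.
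\end{Proposition}

\begin{proof}
Write $\gamma_{x,\theta}(t)-x=tw(x,\theta,t)$. Then $w$ is smooth, has no zeros, and equals $\theta$ at $t=0$. Put $r=t|w|$ and $\omega=w/|w|$, with the Euclidean norm. On $t\ge0$, the map $(x,\theta,t)\mapsto(x,\omega,r)$ is injective and has an invertible differential. Indeed, for $t>0$ it is the exponential map in polar coordinates, and at $t=0$ we have $\omega=\theta/|\theta|$, $r=0$, $\p_tr=|\theta|$. Hence
\[
Tu(x)=\int_{S^{n-1}}\int_0^\infty\tilde b(x,\omega,r)\,u(x+r\omega)\,\d r\,\d\omega
\]
with $\tilde b\in C_0^\infty(X\times S^{n-1}\times[0,\infty))$ and $\tilde b(x,\omega,0)|\theta|\,\d\omega=b(x,\theta,0)\,\d\theta$. So $T=p(x,D)$, where
\[
p(x,\xi)=\int e^{iz\cdot\xi}\,|z|^{1-n}\,\tilde b(x,z/|z|,|z|)\,\d z.
\]
Split this integral by a dyadic partition of unity. The piece with $|z|\sim2^{-j}$, $j\ge j_0$, equals $2^{-j}q_j(x,2^{-j}\xi)$, with $q_j$ bounded in the Schwartz class uniformly in $j$. Therefore
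\[
|\p_x^\beta\p_\xi^\alpha p|\le C\sum_{j\ge j_0}2^{-j(1+|\alpha|)}\langle2^{-j}\xi\rangle^{-2-|\alpha|}\le C'\langle\xi\rangle^{-1-|\alpha|}.
\]

Let $\rho\in C_0^\infty(\R)$ equal $1$ near $0$. Replacing $\tilde b$ by $\tilde b(x,\omega,0)\rho(r)$ changes $p$ by an element of $S^{-2}$, since the difference has an extra factor $r\sim2^{-j}$. Removing $\rho$ then adds the Fourier transform of a smooth function whose $z$-derivatives of high order are integrable. That term decays rapidly, with all its derivatives, for $|\xi|\ge1$. What remains is homogeneous in $\xi$, and $\int_0^\infty e^{irs}\,\d r=i(s+i0)^{-1}$ gives the first formula. For the second, substitute $(-\theta,-t)$ for $(\theta,t)$ in the part with $t<0$, and use $i(s+i0)^{-1}+i(-s+i0)^{-1}=2\pi\delta(s)$.
\end{proof}

\subsection{The weighted ray transform and its adjoint}
The maximal directed geodesics of $X$ meet $\p M_1$ transversely. Their initial points and directions make them a manifold $\Gamma_1$ of dimension $2n-2$, and we identify $\Gamma$ with the compact subset of those which meet $M$. In a chart $U\subset\R^{2n-2}$ of $\Gamma_1$, denote them by $\gamma_y(t)$, $0<t<\tau(y)$, $y\in U$. Through $(x,\theta)=(\gamma_y(t),\dot\gamma_y(t))$, the variables $(t,y)$ are coordinates on an open flow invariant set $Z\subset SX$. There, $\d t\,\d y=J\,\d\theta\,\d x$ with $J$ smooth and positive.

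For $a\in C_0^\infty(Z)$, consider the scalar transform and its adjoint,
\[
R_au(y)=\int a(t,y)\,u(\gamma_y(t))\,\d t,\qquad R_a^*h(x)=\int_{S_xX}(J\bar a)(x,\theta)\,h(y(x,\theta))\,\d\theta.
\]
Both are bounded on $L^2$ by the Cauchy--Schwarz inequality. If also $b\in C_0^\infty(Z)$, then Proposition~\ref{pr_pdo} applies to $R_b^*R_a$, with the amplitude $(J\bar b)(x,\theta)\,a(\Phi_t(x,\theta))$. So this is a \PDO\ of order $-1$, and
\begin{equation}\label{symb}
\sigma_{R_b^*R_a}(x,\xi)=2\pi\int_{S_xX}(J\bar ba)(x,\theta)\,\delta(\xi\cdot\theta)\,\d\theta.
\end{equation}

\begin{Proposition}\label{pr_up}
$R_a:L^2(\R^n)\to H^{1/2}(\R^{2n-2})$ is bounded.
\end{Proposition}

\begin{proof}
Let $u\in C_0^\infty(\R^n)$. Since $R_a^*R_a$ has order $-1$,
\[
\|R_au\|_{L^2}^2=(R_a^*R_au,u)\le C\|u\|^2_{H^{-1/2}}.
\]
By the chain rule, each first derivative of $R_au$ is a sum of transforms of the same kind applied to $u$ and to its first derivatives. Hence
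\begin{equation}\label{H1}
\|R_au\|_{H^1}\le C\|u\|_{H^{1/2}}.
\end{equation}
Interpolation between these two bounds gives the claim.
\end{proof}

\subsection{A left inverse of $\d^s$}
By \eqref{ds}, the integral of $\d^sv$ over the forward ray from $(x,\theta)$ is $-v(x,\theta)$. We recover $v(x)$ by averaging over rays which arrive at $x$ from $M$.

\begin{Proposition}\label{pr_K}
Let $m\ge1$. There is a \PDO\ $K$ of order $-1$ such that

(a) $K:L^2(M;S^m_M)\to H_0^1(M;S_M^{m-1})$ is bounded;

(b) $K\d^sv=v$ for $v\in H^1_0(M;S^{m-1}_M)$, and $\d^sKf=f$ for $f\in\mathcal P$;

(c) $\sigma_K\sigma_{\d^s}=\mathrm{Id}$ on $T^*M\setminus0$.
\end{Proposition}

\begin{proof}
Choose $0\le\beta\in C_0^\infty(\Mint)$, not identically zero, and define $\psi\in C^\infty(SX)$ by
\[
\psi(x,\theta)=\int_{t<0}\beta(\gamma_{x,\theta}(t))\,\d t.
\]
Each $x\in X$ is joined by a geodesic to a point where $\beta>0$, so $\psi(x,\cdot)>0$ on a non-empty open subset of $S_xX$. A non-zero homogeneous polynomial cannot vanish on such a set. Thus, if $E(\theta)$ is the row vector with $E(\theta)V=V(\theta)$ for all $(m-1)$-tensors $V$, the matrix
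\[
G(x)=\int_{S_xX}\psi(x,\theta)\,E(\theta)^*E(\theta)\,\d\theta
\]
is positive definite. Take $\phi\in C_0^\infty(X)$ equal to $1$ on $M$, and set
\begin{equation}\label{K}
Kf(x)=-\phi(x)G(x)^{-1}\int_{S_xX}\psi(x,\theta)\,E(\theta)^*\int_{t>0}(\phi f)(\Phi_t(x,\theta))\,\d t\,\d\theta.
\end{equation}
By Proposition~\ref{pr_pdo}, $K$ is a \PDO\ of order $-1$ with a principal symbol.

Two points of $M$ are joined by a geodesic in $M$, and by only one in $M_1$. Hence, for $x\notin M$, the backward and forward rays from $(x,\theta)$ cannot both meet $M$. So the integrand in \eqref{K} vanishes when $x\notin M$ and $f\in C_0^\infty(\Mint)$. By density, $K$ maps $L^2(M)$ continuously to fields in $H^1(\R^n)$ supported in $M$, which is (a).

If $f=\d^sv$ with $v\in C_0^\infty(\Mint)$, the inner integral in \eqref{K} equals $-E(\theta)v(x)$. Then $Kf=v$ and $\d^sKf=f$, and (b) follows by density. Taking principal symbols in $K\d^sv=v$ gives (c) over $\Mint$, and by continuity over $M$.
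\end{proof}

\section{The spaces $\HG$}\label{sec_HG}

We recall the norms of \cite[Section~3]{AS}. In a chart $U$ of $\Gamma_1$, split the coordinates as $y=(y',y'')$ with $y'=(y^1,\dots,y^k)$, where $y''$ is absent if $k=2n-2$. With $\eta=(\eta',\eta'')$ the dual variables, put
\[
\|h\|^2_{\bar H^{1/2}}=\int\langle\eta'\rangle\,|\hat h(\eta)|^2\,\d\eta.
\]
The splitting is required to satisfy, whenever $\gamma_y(t)\in M$, the condition
\begin{equation}\label{ND}
\text{the matrix $A(t,y)=\frac{\p\gamma_y(t)}{\p(t,y')}$ has rank $n$.}
\end{equation}
Measuring $t$ from another hypersurface transversal to the geodesics adds multiples of the first column of $A$ to the others, so it does not affect \eqref{ND}.

Now cover $\Gamma$ by finitely many such charts $U_j$, with $k$ allowed to depend on $j$. Take $\chi_j\in C_0^\infty(U_j)$ with no common zero on $\Gamma$, for instance a partition of unity. For $h$ supported in $\Gamma$, set
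\[
\|h\|^2_{\HG}=\sum_j\|\chi_jh\|^2_{\bar H^{1/2}}.
\]

\begin{example}
If $k=2n-2$, then \eqref{ND} is automatic and we get the usual $H^{1/2}$ norm on $\Gamma_1$. If $y'$ is the initial direction and $y''$ the initial point on $\p M_1$, then $k=n-1$, and \eqref{ND} holds because there are no conjugate points. More choices are described in \cite{AS}.
\end{example}

Condition \eqref{ND} lets us express every $x$-derivative by derivatives in $t$ and $y'$. This is all we need from it.

\begin{Proposition}\label{pr_adj}
If \eqref{ND} holds on $\supp a$, then $\|R_a^*h\|_{H^1(\R^n)}\le C\|h\|_{\bar H^{1/2}}$.
\end{Proposition}

\begin{proof}
Fix $i\in\{1,\dots,n\}$, and let $(c_0,\dots,c_k)$ be the $i$-th column of $A^T(AA^T)^{-1}$, a smooth right inverse of $A$ near $\supp a$. For $u\in C_0^\infty(\R^n)$ we have, near $\supp a$,
\[
(\p_{x^i}u)(\gamma_y(t))=\Big(c_0\p_t+\sum_{\ell=1}^kc_\ell\,\p_{y^\ell}\Big)\big[u(\gamma_y(t))\big].
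\]
Multiplying by $a$ and integrating by parts in $t$, we get
\[
R_a\p_{x^i}u=\sum_{\ell=1}^k\p_{y^\ell}R_{ac_\ell}u-R_{\tilde a}u,\qquad \tilde a=\p_t(ac_0)+\sum_{\ell=1}^k\p_{y^\ell}(ac_\ell).
\]
For $\ell\le k$ we have $|\eta_\ell|\le\langle\eta\rangle^{1/2}\langle\eta'\rangle^{1/2}$. Plancherel's theorem and Proposition~\ref{pr_up} thus give
\[
|(\p_{x^i}u,R_a^*h)|\le C\Big(\sum_{\ell=1}^k\|R_{ac_\ell}u\|_{H^{1/2}}+\|R_{\tilde a}u\|_{L^2}\Big)\|h\|_{\bar H^{1/2}}\le C'\|u\|_{L^2}\|h\|_{\bar H^{1/2}}.
\]
This bounds $\p_{x^i}R_a^*h$ in $L^2$, and $R_a^*$ itself is bounded on $L^2$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We treat the three parts together. Write $I=I_{m,\kappa}$, with $\kappa=1$ if $m\ge1$. In each case $I$ is s-injective, by hypothesis or by \cite{AR}. For $m=0$, read $K$ and $\d^sK$ as zero.

\smallskip
\emph{Step 1. The upper bound.}
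The points $\gamma_y(t)$ with $y\in\supp\chi_j$ and $0\le t\le\tau(y)$ at which \eqref{ND} fails form a compact set disjoint from $M$. Choose $\phi\in C_0^\infty(X)$ equal to $1$ on $M$, with support disjoint from these sets for all $j$. Define
\[
R_jf=\chi_jI(\phi f),\qquad N=\sum_jR_j^*R_j,
\]
where $I$ integrates over the geodesics of $X$. Each $R_j$ is a row of operators $R_a$, with $a$ equal to $\chi_j\phi\kappa$ times a monomial in $\theta$, and \eqref{ND} holds on $\supp a$. If $f\in L^2(M)$, then $R_jf=\chi_jIf$. Propositions~\ref{pr_adj} and~\ref{pr_up} therefore give
\begin{equation}\label{two}
\|Nf\|_{H^1}\le C\|If\|_{\HG}\le C'\|f\|_{L^2},\qquad f\in L^2(M).
\end{equation}
By \eqref{ds} and continuity, $I$ vanishes on $\mathcal P$. So $If=If^s$, and the upper bounds follow.

\smallskip
\emph{Step 2. The system $P=(N,K)$ is elliptic over $M$.}
It is a \PDO\ of order $-1$. Let $x\in M$, $\xi\ne0$, and let $F$ be an $m$-tensor. By \eqref{symb},
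\begin{equation}\label{sN}
(\sigma_N(x,\xi)F,F)=2\pi\int_{S_xX}\Big(\sum_jJ_j|\chi_j|^2\Big)|\kappa(x,\theta)F(\theta)|^2\,\delta(\xi\cdot\theta)\,\d\theta.
\end{equation}
The sum in parentheses is positive, since every geodesic through $x$ belongs to $\Gamma$. Suppose that $\sigma_P(x,\xi)F=0$. Then $\kappa(x,\theta)F(\theta)=0$ for all unit $\theta$ with $\xi\cdot\theta=0$. If $m=0$, this gives $F=0$ by \eqref{E}. If $m\ge1$, the polynomial $F$ vanishes on the hyperplane $\xi\cdot\theta=0$, so it is divisible by $\xi\cdot\theta$. Thus $F=\sigma_{\d^s}V$ for some $V$, and $V=\sigma_KF=0$ by Proposition~\ref{pr_K}(c). Again $F=0$.

So $\sigma_P$ is injective over $M$ and, by compactness and homogeneity, over a neighborhood of $M$. Let $\phi_0$ be a cutoff supported in that neighborhood and equal to $1$ on $M$. Let $Q$ be a \PDO\ of order $1$ with symbol $\phi_0(\sigma_P^*\sigma_P)^{-1}\sigma_P^*$ for $|\xi|\ge1$. Then $L=\phi_0-QP$ has order $-1$, and
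\begin{equation}\label{par}
f=QPf+Lf,\qquad f\in L^2(M).
\end{equation}

\smallskip
\emph{Step 3. The lower bound in the gauge $Kf=0$.}
Let $\mathcal G$ be the closed subspace of all $f\in L^2(M)$ with $Kf=0$. By \eqref{par} and \eqref{two},
\begin{equation}\label{fred}
\|f\|_{L^2}\le C\|If\|_{\HG}+C\|f\|_{H^{-1}(\R^n)},\qquad f\in\mathcal G.
\end{equation}
Moreover, $I$ is injective on $\mathcal G$. Indeed, if $f\in\mathcal G$ and $If=0$, then $f=Lf$ by \eqref{par}, so $f$ lies in every $H^s(\R^n)$ and is smooth. By s-injectivity $f\in\mathcal P$, and then $f=\d^sKf=0$.

It follows that the last term in \eqref{fred} can be dropped. Otherwise there are $f_\nu\in\mathcal G$ with $\|f_\nu\|_{L^2}=1$ and $\|If_\nu\|_{\HG}\to0$. By Rellich's theorem a subsequence converges in $H^{-1}$, and by \eqref{fred} it is a Cauchy sequence in $L^2$. Its limit is a unit vector in $\mathcal G$ annihilated by $I$, which is impossible.

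\smallskip
\emph{Step 4. The lower bound in general.}
Given $f\in L^2(M)$, put $\tilde f=f-\d^sKf$. By Proposition~\ref{pr_K}, $\tilde f\in\mathcal G$ and $f-\tilde f\in\mathcal P$. So $f$ and $\tilde f$ have the same solenoidal part and the same transform, and Step~3 gives
\[
\|f^s\|_{L^2}=\|\tilde f^s\|_{L^2}\le C\|\tilde f\|_{L^2}\le C'\|I\tilde f\|_{\HG}=C'\|If\|_{\HG}.\qedhere
\]
\end{proof}

We finish by checking that nothing was lost in assuming \eqref{E}.

\begin{example}\label{ex_weight}
On the Euclidean unit ball, let $\kappa=|x|^2$. Then $I_{0,\kappa}f=I_0(\kappa f)$ is injective. However, $\|I_{0,\kappa}f\|_{\HG}\le C\|\kappa f\|_{L^2}$, so the lower bound in (a) fails for functions concentrating at the origin.

In general, that lower bound implies \eqref{E}. Assume it, and apply it to $f_\lambda=e^{i\lambda x\cdot\xi}u$ with $u\in C_0^\infty(\Mint)$ and $|\xi|=1$. By \eqref{H1},
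\[
\|u\|_{L^2}^2\le C\sum_j\|R_jf_\lambda\|_{L^2}\|R_jf_\lambda\|_{H^1}\le C'(Nf_\lambda,f_\lambda)^{1/2}\|f_\lambda\|_{H^{1/2}}.
\]
If $N=p(x,D)$, then $(Nf_\lambda,f_\lambda)=(p(x,D+\lambda\xi)u,u)$. As $\lambda\to\infty$, dominated convergence gives
\[
\lambda(Nf_\lambda,f_\lambda)\to\int\sigma_N(x,\xi)|u|^2\,\d x,\qquad \lambda^{-1/2}\|f_\lambda\|_{H^{1/2}}\to\|u\|_{L^2}.
\]
Hence $\|u\|^2_{L^2}\le C\int\sigma_N(x,\xi)|u|^2\,\d x$ for all such $u$. So $\sigma_N(\cdot,\xi)\ge1/C$ on $\Mint$, and by continuity on $M$. In view of \eqref{sN}, this gives \eqref{E}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AR} Yu.~E. Anikonov and V.~G. Romanov, \emph{On uniqueness of determination of a form of first degree by its integrals along geodesics}, J. Inverse Ill-Posed Probl. \textbf{5} (1997), 487--490.

\bibitem{AS} Y.~M. Assylbekov and P. Stefanov, \emph{Sharp stability estimate for the geodesic ray transform}, arXiv:1806.00707.

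\bibitem{Bog} M.~E. Bogovskii, \emph{Solution of the first boundary value problem for an equation of continuity of an incompressible medium}, Dokl. Akad. Nauk SSSR \textbf{248} (1979), 1037--1040.

\bibitem{BS} J. Boman and V. Sharafutdinov, \emph{Stability estimates in tensor tomography}, Inverse Probl. Imaging \textbf{12} (2018), 1245--1262.

\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. \textbf{265} (2010), 297--320.

\bibitem{FSU} B. Frigyik, P. Stefanov and G. Uhlmann, \emph{The X-ray transform for a generic family of curves and weights}, J. Geom. Anal. \textbf{18} (2008), no.~1.

\bibitem{H3} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, Berlin, 1985.

\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

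\bibitem{McLean} W. McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\bibitem{Monard} F. Monard, \emph{Functional relations, sharp mapping properties and regularization of the X-ray transform on disks of constant curvature}, arXiv:1910.13691.

\bibitem{MSU} F. Monard, P. Stefanov and G. Uhlmann, \emph{The geodesic ray transform on Riemannian surfaces with conjugate points}, Comm. Math. Phys. \textbf{337} (2015), 1491--1513.

\bibitem{Mu} R.~G. Mukhometov, \emph{The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry}, Dokl. Akad. Nauk SSSR \textbf{232} (1977), 32--35.

\bibitem{Natterer} F. Natterer, \emph{The mathematics of computerized tomography}, Teubner, Stuttgart, 1986.

\bibitem{PS} G.~P. Paternain and M. Salo, \emph{A sharp stability estimate for tensor tomography in non-positive curvature}, Math. Z. \textbf{298} (2021), 1323--1344.

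\bibitem{Resh} Yu.~G. Reshetnyak, \emph{Estimates for certain differential operators with finite-dimensional kernel}, Siberian Math. J. \textbf{11} (1970), 315--326.

\bibitem{Sh} V.~A. Sharafutdinov, \emph{Integral geometry of tensor fields}, VSP, Utrecht, 1994.

\bibitem{Smith} K.~T. Smith, \emph{Formulas to represent functions by their derivatives}, Math. Ann. \textbf{188} (1970), 53--77.

\bibitem{S08} P. Stefanov, \emph{A sharp stability estimate in tensor tomography}, arXiv:0803.3958.

\bibitem{SU04} P. Stefanov and G. Uhlmann, \emph{Stability estimates for the X-ray transform of tensor fields and boundary rigidity}, Duke Math. J. \textbf{123} (2004), 445--467.

\bibitem{SU05} P. Stefanov and G. Uhlmann, \emph{Boundary rigidity and stability for generic simple metrics}, J. Amer. Math. Soc. \textbf{18} (2005), 975--1003.

\bibitem{SU12} P. Stefanov and G. Uhlmann, \emph{The geodesic X-ray transform with fold caustics}, Anal. PDE \textbf{5} (2012), 219--260.

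\end{thebibliography}

\end{document}
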